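\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\textbfit}[1]{\textbf{\textit{#1}}}
\newcommand{\Xhat}{\widehat{X}}
\newcommand{\scrd}{\mathcal{D}}
\newcommand{\scro}{\mathcal{O}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the coefficientwise Hankel-total positivity\\
       of the Schett polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Deb and Sokal that the
even and the odd Schett polynomials form coefficientwise Hankel-totally positive
sequences. It uses only the chain rule, the linearity of a determinant in its
rows, and the Cauchy--Binet formula.
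\end{abstract}

\section{Introduction}

The work of Schett \cite{Schett} and Dumont \cite{Dumont79,Dumont81} on the
Taylor coefficients of the Jacobian elliptic functions led to the
\textbfit{Schett polynomials}
\begin{equation}
   X_n(x,y,z) \;=\; \scrd^n x \,,
   \qquad\text{where}\quad
   \scrd \;=\; yz\,\frac{\partial}{\partial x}
          + xz\,\frac{\partial}{\partial y}
          + xy\,\frac{\partial}{\partial z} \;.
\end{equation}
Throughout this paper we write $a=x^2$, $b=y^2$, $c=z^2$. The
\textbfit{reduced Schett polynomials} $\Xhat_n \in \Z[a,b,c]$ are determined by
\begin{equation}
   X_{2n} \;=\; x\,\Xhat_{2n}(a,b,c) \,,\qquad
   X_{2n+1} \;=\; yz\,\Xhat_{2n+1}(a,b,c) \;;
   \label{def.reduced}
\end{equation}
that $X_n$ has this form will be seen in Section~\ref{sec.prodmat}.

\subsection{Total positivity and production matrices}

A matrix of polynomials is \textbfit{coefficientwise totally positive}, or TP
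for short, if no minor of it has a negative coefficient. A sequence of
polynomials $(s_n)_{n\ge0}$ is \textbfit{coefficientwise Hankel-totally
positive} if the matrix $(s_{i+j})_{i,j\ge0}$ is TP. Our aim is a simple proof
of the following result \cite[Theorem~1.1]{DS}:

\begin{theorem}[Deb and Sokal]
\label{thm.main}
The following sequences are coefficientwise Hankel-totally positive in $a,b,c$,
or equivalently in $x,y,z$:
\begin{itemize}
   \item[(a)] the even subsequence $(\Xhat_{2n})_{n\ge0}$;
   \item[(b)] the odd subsequence $(\Xhat_{2n+1})_{n\ge0}$.
\end{itemize}
\end{theorem}

We need three standard facts, whose proofs we recall for completeness. Rows and
columns are numbered from $0$.
\begin{itemize}
\item[(F1)] \emph{A bidiagonal matrix whose entries have nonnegative
   coefficients is TP.} Indeed, each minor is zero or a product of entries.

\item[(F2)] \emph{If $A$ and $B$ are TP and $A$ is row-finite, then $AB$ is TP.}
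   This follows from the Cauchy--Binet formula.

\item[(F3)] \emph{If a banded matrix $P$ is TP, then so is the Hankel matrix of
   the sequence $s_n=(P^n)_{00}$} \cite[Theorems~9.4 and 9.7]{PSZ}.

   Indeed, let $\scro(P)$ be the matrix with entries $(P^n)_{0k}$, and let $A_n$
   consist of its rows $0,\dots,n$. Then $A_{n+1}$ is $A_nP$ with the row
   $(1,0,0,\dots)$ placed on top, and adjoining such a row preserves TP. So
   $\scro(P)$ is TP by induction and (F2). The same holds for
   $\scro(P^{\mathsf T})$, and the Hankel matrix equals
   $\scro(P)\,\scro(P^{\mathsf T})^{\mathsf T}$.
\end{itemize}
In the situation of (F3), one calls $P$ a \textbfit{production matrix}
\cite{DFR} for the sequence $(s_n)_{n \ge 0}$.

We shall specify a row-finite matrix $M$ by its row polynomials
$M_k(u)=\sum_j M_{kj}u^j$. Define matrices $L$ and $T$ by
\begin{align}
   L_k(u) &\;=\; u^k \,+\, 2k\,u^{k-1}(a+u) \,,
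      \label{def.L} \\[1mm]
   T_k(u) &\;=\; u^k(b+u) \,+\, u^k(c+u) \,+\, 2k\,u^{k-1}(b+u)(c+u)
      \label{def.T}
\end{align}
for $k \ge 0$. Thus $L$ is lower-bidiagonal and $T$ is tridiagonal. We will
prove:

\begin{proposition}[Production matrices in factored form]
\label{prop.prodmat}
For all $n\ge0$,
\begin{itemize}
   \item[(a)] $\Xhat_{2n} = \bigl((LT)^n\bigr)_{00}$;
   \item[(b)] $\Xhat_{2n+1} = \bigl((TL)^n\bigr)_{00}$.
\end{itemize}
\end{proposition}

\begin{proposition}[Total positivity of the factors]
\label{prop.TP}
The matrices $L$ and $T$ are TP.
\end{proposition}

By Proposition~\ref{prop.TP} and (F2), the banded matrices $LT$ and $TL$ are TP.
Theorem~\ref{thm.main} then follows from Proposition~\ref{prop.prodmat} and (F3).

\subsection{Relation to earlier work}

The plan just described is that of Deb and Sokal. Up to rescaling of rows and
columns, $LT$ and $TL$ are their production matrices, and $L$ and $T$ are the
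factors in \cite[Proposition~3.1]{DS}. Our contribution is the proofs of the two
propositions, which is where the work lies.

In \cite{DS} the production matrices are obtained from Dumont's hyperelliptic
functions \cite{Dumont81}, by way of a general theorem on checkerboard
exponential Riordan arrays. Here they are read off from the definition of $X_n$
by translating $a,b,c$ by a common amount $u$. This translation is suggested by
the classical fact that $\scrd$ annihilates $x^2-y^2$ and $x^2-z^2$.

The hard step in \cite{DS} is the total positivity of $T$. It is deduced there
from a theorem of Deb, Dyachenko, P\'etr\'eolle and Sokal \cite{DDPS} on
quadridiagonal matrices, whose proof is a nested induction over several
auxiliary families of matrices (see \cite[Theorem~3.2]{DS}). The three-term
splitting \eqref{def.T} occurs in that argument, in transposed and rescaled form.
So does the linearity of determinants, which also underlies the tridiagonal
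comparison theorem \cite[Proposition~3.1]{Zhu21}. Our observation is that if all
the rows are expanded at once, then \emph{every resulting matrix is a product of
two nonnegative bidiagonal matrices}. This makes the inductions and the
comparison theorem unnecessary.

Two other results bear on $T$. It belongs to a family of tridiagonal matrices
studied by Zhu \cite[section~3]{Zhu22}, but with $c-b$ as one of the parameters,
so that positivity in Zhu's parameters does not give positivity in $b$ and $c$.
After rescaling, it is also a limiting case (the Legendre case) of the Jacobi
matrices recently shown to be TP by Zeng \cite{Zeng2}; see also \cite{Zeng1}.
Zeng evaluates the leading principal minors by means of orthogonal polynomials,
and then applies a comparison lemma for continuants and the minor criterion for
tridiagonal matrices. The proof below needs none of these three steps.

\section{Proof of Proposition~\ref{prop.prodmat}}
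\label{sec.prodmat}

Put $\partial = \partial/\partial a+\partial/\partial b+\partial/\partial c$.
The derivation $\scrd$ sends each of $a,b,c$ to $2xyz$, so
$\scrd f = 2xyz\,\partial f$ for $f\in\Z[a,b,c]$. Since $\scrd x=yz$ and
$\scrd(yz)=x(b+c)$, we get
\[
   \scrd(xf) \;=\; yz\,(1+2a\,\partial)f \,,\qquad
   \scrd(yzf) \;=\; x\,(b+c+2bc\,\partial)f \;.
\]
Hence \eqref{def.reduced} holds, with $\Xhat_0=1$ and
\begin{equation}
   \Xhat_{2n+1} \;=\; (1+2a\,\partial)\,\Xhat_{2n} \,,\qquad
   \Xhat_{2n+2} \;=\; (b+c+2bc\,\partial)\,\Xhat_{2n+1} \;.
   \label{eq.rec}
\end{equation}
Now let $F_n(u)=\Xhat_n(a+u,\,b+u,\,c+u)$. By the chain rule, this substitution
turns $\partial$ into $d/du$, so that \eqref{eq.rec} becomes
\begin{align*}
   F_{2n+1} &\;=\; F_{2n} \,+\, 2(a+u)\,F_{2n}' \,, \\[1mm]
   F_{2n+2} &\;=\; (b+c+2u)\,F_{2n+1} \,+\, 2(b+u)(c+u)\,F_{2n+1}' \;.
\end{align*}
The two operators appearing here are linear over $\Z[a,b,c]$ and send $u^k$ to
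$L_k(u)$ and $T_k(u)$, respectively. They therefore act on row vectors of
coefficients as right multiplication by $L$ and by $T$. Since $F_0=F_1=1$, the
coefficients of $F_{2n}$ form row $0$ of $(LT)^n$, and those of $F_{2n+1}$ form
row $0$ of $(TL)^n$. Finally, $\Xhat_n=F_n(0)$. \qed

\section{Proof of Proposition~\ref{prop.TP}}
\label{sec.TP}

The matrix $L$ is TP by (F1).

For $T$, take any minor and expand it by linearity in each of its rows, using
\eqref{def.T}. We obtain a linear combination, with nonnegative coefficients, of
minors of matrices $S$ in which each row polynomial $S_k(u)$ is of one of the
three types
\[
   \text{(i)}\;\; u^k(b+u) \,,\qquad
   \text{(ii)}\;\; u^k(c+u) \,,\qquad
   \text{(iii)}\;\; u^{k-1}(b+u)(c+u) \,,
\]
with type (iii) occurring only for $k\ge1$. (Rows that do not enter the minor
may be given type~(i).) So it is enough to show that every such $S$ is TP.

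Define $w_0,w_1,\ldots\in\{b,c\}$ by
\[
   w_k \;=\;
   \begin{cases}
      b       & \text{if row $k$ has type (i),} \\
      c       & \text{if row $k$ has type (ii),} \\
      w_{k-1} & \text{if row $k$ has type (iii),}
   \end{cases}
\]
and let $\overline{w}_k$ be the other element of $\{b,c\}$. Let $U$ be the
upper-bidiagonal matrix with rows $U_k(u)=u^k(w_k+u)$. If row $k$ of $S$ has
type (i) or (ii), then $S_k=U_k$. If it has type (iii), then $w_k=w_{k-1}$, and
so
\[
   S_k \;=\; (\overline{w}_k+u)\,u^{k-1}(w_k+u)
       \;=\; \overline{w}_k\,U_{k-1} \,+\, U_k \;.
\]
Therefore $S=VU$, where $V$ is lower-bidiagonal with $V_{kk}=1$ and
$V_{k,k-1}\in\{0,\overline{w}_k\}$. By (F1) and (F2), $S$ is TP. \qed

\medskip
This completes the proof of Theorem~\ref{thm.main}.

\section{Remarks}

1) To illustrate Section~\ref{sec.TP}, suppose that the first four rows of $S$
have types (i), (iii), (ii), (iii). Then $(w_0,w_1,w_2,w_3)=(b,b,c,c)$, and the
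factorization of these rows is
\[
   \begin{pmatrix}
      b  & 1   & 0  & 0   & 0 \\
      bc & b+c & 1  & 0   & 0 \\
      0  & 0   & c  & 1   & 0 \\
      0  & 0   & bc & b+c & 1
   \end{pmatrix}
   \;=\;
   \begin{pmatrix}
      1 & 0 & 0 & 0 \\
      c & 1 & 0 & 0 \\
      0 & 0 & 1 & 0 \\
      0 & 0 & b & 1
   \end{pmatrix}
   \begin{pmatrix}
      b & 1 & 0 & 0 & 0 \\
      0 & b & 1 & 0 & 0 \\
      0 & 0 & c & 1 & 0 \\
      0 & 0 & 0 & c & 1
   \end{pmatrix} .
\]

\medskip
2) The same proof handles the Schett polynomials with cycle-counting of
\cite[section~4]{DS}. Deb and Sokal found totally positive candidates for their
production matrices, but left open whether these generate the right sequences.

Recall that $i$ is a \emph{cycle peak} of a permutation $\sigma\in\Sym_n$ if
$\sigma^{-1}(i)<i>\sigma(i)$. Let $p$ and $q$ be the numbers of odd and of even
cycle peaks of $\sigma$, let $r=\lfloor n/2\rfloor-p-q$, and let
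$\mathrm{cyc}(\sigma)$ be the number of cycles. After removal of the factor $x$
or $yz$, the polynomials in question are
\[
   \Xhat^{(\lambda)}_n \;=\; \sum_{\sigma\in\Sym_n} W(\sigma) \,,
   \qquad\text{where}\quad
   W(\sigma) \;=\; a^p\,b^q\,c^r\,\lambda^{\mathrm{cyc}(\sigma)} \;.
\]
At $\lambda=1$ this is Dumont's interpretation of $\Xhat_n$ \cite{Dumont79}.

\begin{theorem}[Hankel-total positivity with cycle-counting]
The sequences $(\Xhat^{(\lambda)}_{2n})_{n\ge0}$ and
$(\Xhat^{(\lambda)}_{2n+1})_{n\ge0}$ are coefficientwise Hankel-totally positive
in $a,b,c,\lambda$.
\end{theorem}

\begin{proof}
We use the standard insertion argument. Each element of $\Sym_{n+1}$ arises
exactly once from some $\sigma\in\Sym_n$, either by adding $n+1$ as a fixed point
or by inserting $n+1$ into one of the $n$ arrows $i\to\sigma(i)$. An insertion
makes $n+1$ a cycle peak, destroys any cycle peak at an end of the arrow, and
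changes the set of cycle peaks in no other way. Each cycle peak meets two arrows,
and no arrow meets two cycle peaks. So $2p$ arrows meet an odd cycle peak, $2q$
meet an even one, and the remaining $2r$ (for $n$ even) or $2r+1$ (for $n$ odd)
meet neither. The permutations arising from $\sigma$ thus have total weight
\begin{align*}
   \Bigl[\lambda + a\Bigl(\frac{2p}{a}+\frac{2q}{b}+\frac{2r}{c}\Bigr)\Bigr]
      W(\sigma)
   &\;=\; (\lambda+2a\,\partial)\,W(\sigma)
   && \text{for $n$ even,} \\[1mm]
   \Bigl[\lambda c + bc\Bigl(\frac{2p}{a}+\frac{2q}{b}+\frac{2r+1}{c}\Bigr)\Bigr]
      W(\sigma)
   &\;=\; (b+\lambda c+2bc\,\partial)\,W(\sigma)
   && \text{for $n$ odd.}
\end{align*}
Summing over $\sigma$ gives the analogue of \eqref{eq.rec}. Accordingly, modify
$L$ and $T$ by multiplying the first term of \eqref{def.L} and the second term of
\eqref{def.T} by $\lambda$. The argument of Section~\ref{sec.prodmat}, now with
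$F_0=1$ and $F_1=\lambda$, yields
\[
   \Xhat^{(\lambda)}_{2n} \;=\; \bigl((LT)^n\bigr)_{00} \,,\qquad
   \Xhat^{(\lambda)}_{2n+1} \;=\; \lambda\,\bigl((TL)^n\bigr)_{00} \;.
\]
In Section~\ref{sec.TP}, the matrix $L$ is still nonnegative and bidiagonal, and
the matrices $S$ are unchanged; only the coefficients of the linear combination
acquire powers of $\lambda$. So $L$ and $T$ are TP in $a,b,c,\lambda$, and we
conclude by (F2) and (F3).
\end{proof}

\end{document}
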